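\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gram}{\operatorname{Gram}}

\begin{document}

\title[Marcus's inequality for arbitrary forms]{Marcus's permanent
inequality for arbitrary homogeneous forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees and the numbers of factors for which Marcus's
block-permanent inequality extends from products of linear forms to
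arbitrary homogeneous forms. This answers a question of Prabha and
Pattekar in the negative.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A=(A_{ij})_{1\le i,j\le m}$ be a Hermitian positive semidefinite
matrix whose blocks $A_{ij}$ have size $k\times k$. Marcus conjectured
that $\per A\ge\per(\per A_{ij})$; see \cite[Conjecture 9]{MM} and the
survey \cite{W}. Lieb \cite{Li} proved this for $m=2$. Recently,
Tubbenhauer \cite{T} proved it for $m\le4$, for $m=5$ and $k\ge3$, and
whenever $k$ exceeds an explicit logarithmic function of $m$. Further
results on $2\times2$ blocks are proved and surveyed by Prabha and
Pattekar \cite{PP}. The conjecture contains Chollet's inequality
$\per(B\circ C)\le\per B\,\per C$ for positive semidefinite $B$ and $C$,
which was proposed in \cite{C} and proved by Zhang \cite{Z}.

By a formula of Marcus and Newman \cite{MN}, the conjecture is a
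statement about the Fischer inner product on polynomials (cf.\
subsection~\ref{sub:fischer}). It asserts that
\begin{equation}\label{M}
\|F_1\cdots F_m\|^2\ \ge\ \per\Gram(F_1,\ldots,F_m)
\end{equation}
whenever each $F_i$ is a product of $k$ linear forms. Both sides of
\eqref{M} make sense for arbitrary forms of degree $k$. For $m=2$ the
inequality holds in this generality, by the known refinement of
Bombieri's inequality \cite{BBEM,R}. For three quadrics, it is shown in
\cite[Corollary 4.6]{PP} that only one factor needs to be a product of
linear forms.

The latter result comes from the directional inequality
\begin{equation}\label{D}
\|\ell\,p_2\cdots p_m\|^2+\per\Gram(p_2,\ldots,p_m)
\ \ge\ \per\Gram(\ell^2,p_2,\ldots,p_m),
\end{equation}
where $\ell$ is a linear form of norm one and the $p_i$ are quadrics.
Prabha and Pattekar write $\mathrm{D1}^{\mathrm{gen}}(m)$ for the
assertion that \eqref{D} holds for all quadrics. They prove it for
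$m=2,3$. With computer assistance they also prove the case $m=4$ when
one of the quadrics has rank at most two. They leave open whether
$\mathrm{D1}^{\mathrm{gen}}(4)$ holds when all three ranks are at least
three \cite[\S5]{PP}. A positive answer would give \eqref{M} for any
three quadrics.

The purpose of this paper is to decide these extensions for all $m$ and
$k$. We show that \eqref{M} holds for arbitrary forms if and only if
$m\le2$ or $k=1$, and that for each $k\ge2$ it can fail by a factor
exponential in $m$ (Theorem~\ref{thm:main}). It follows that
$\mathrm{D1}^{\mathrm{gen}}(m)$ holds if and only if $m\le3$
(Corollary~\ref{cor:D1}). We also show that Chollet's inequality, read
as a statement about bilinear forms of rank one, does not extend to
bilinear forms of arbitrary rank (Corollary~\ref{cor:bilinear}).
We do not settle Marcus's conjecture itself. The forms in our
counterexamples are not products of linear forms, so they contradict
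neither that conjecture nor \cite[Conjecture 5.1]{PP}. They show that
the product hypothesis cannot be dropped from either one.

Our method starts from a familiar fact: a normalized sum of many copies
of a form, in disjoint sets of variables, behaves like a single new
variable. This is an instance of the central limit theorem, and for
quadrics it is the mechanism behind composite bosons (cf.\ \cite{La}).
We add a large multiple of such a sum to every factor in \eqref{M}. The
leading term of the difference of the two sides then involves a
polynomial in the original factors which need not be a product, and
which may vanish because of an algebraic relation. In general, we prove
that \eqref{M} holds on a space $\cL$ of forms and survives all such
additions if and only if the multiplication map on the whole symmetric
algebra of $\cL$ does not decrease norms (Theorem~\ref{thm:stable}). For
spaces spanned by monomials, this happens exactly when the exponent
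vectors are linearly independent.

Section~\ref{sec:prelim} collects the facts about the Fischer inner
product that we use. In Section~\ref{sec:adjoin} we compute the effect
of adjoining a form in new variables. The classification is proved in
Section~\ref{sec:class}, and the criterion for spaces of forms in
Section~\ref{sec:stable}. In Section~\ref{sec:pencil} we prove \eqref{M}
for three linearly dependent quadrics and state a remaining question.

\section{The Fischer inner product}\label{sec:prelim}

A \emph{form} is a homogeneous polynomial with complex coefficients in
finitely many variables. The number of variables is not fixed.

\subsection{Some basic identities}\label{sub:fischer}
For $f=\sum_\alpha f_\alpha z^\alpha$ and
$g=\sum_\alpha g_\alpha z^\alpha$, set
$$
\langle f,g\rangle=\sum_\alpha\alpha!\,f_\alpha\overline{g_\alpha},
\qquad \|f\|^2=\langle f,f\rangle,
$$
and write $\Gram(F_1,\ldots,F_m)=(\langle F_i,F_j\rangle)_{i,j}$.
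The adjoint of multiplication by $f$ is
$f^*(\partial)=\sum_\alpha\overline{f_\alpha}\,\partial^\alpha$.
Forms of different degrees are orthogonal. If $f,f'$ involve one set of
variables and $g,g'$ a disjoint set, then
\begin{equation}\label{disjoint}
\langle fg,f'g'\rangle=\langle f,f'\rangle\langle g,g'\rangle .
\end{equation}
In particular, forms of positive degree in disjoint sets of variables
are orthogonal.

\begin{lem}[\cite{MN}; cf.\ {\cite[Lemma 2.2]{PP}}]\label{lem:MN}
For linear forms $\ell_i,\ell_i'$ we have
$$
\langle\ell_1\cdots\ell_m,\ell_1'\cdots\ell_m'\rangle
=\per(\langle\ell_i,\ell_j'\rangle)_{i,j}.
$$
\end{lem}

\begin{lem}[\cite{R}; cf.\ {\cite[Lemma 2.3]{PP}}]\label{lem:R}
For polynomials $f,g$ we have
$$
\|fg\|^2=\sum_\alpha\frac1{\alpha!}
\big\|(\partial^\alpha f)^*(\partial)g\big\|^2 .
$$
\end{lem}

If $f$ is a form of degree $k\ge1$, the terms with $|\alpha|=k$ add up
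to $\|f\|^2\|g\|^2$. Keeping these and the term $\alpha=0$, we obtain
\begin{equation}\label{bombieri}
\|fg\|^2\ \ge\ \|f\|^2\|g\|^2+\|f^*(\partial)g\|^2 .
\end{equation}
For a form $P$ of positive degree and norm one, put
$$
\beta_j(P)=\frac{\|P^j\|^2}{j!}\qquad(j\ge0).
$$
Thus $\beta_0(P)=\beta_1(P)=1$.

\begin{lem}\label{lem:beta}
We have $\beta_j(P)\ge1$ for all $j$.
\end{lem}

\begin{proof}
Let $r_j=\|P^j\|^2/\|P^{j-1}\|^2$, so that $r_1=1$. For $j\ge2$ we have
$\langle P^*(\partial)P^{j-1},P^{j-2}\rangle=\|P^{j-1}\|^2$. The
Cauchy--Schwarz inequality gives
$$
\|P^*(\partial)P^{j-1}\|^2\ge r_{j-1}\|P^{j-1}\|^2.
$$
By \eqref{bombieri} with $f=P$ and $g=P^{j-1}$, we get
$r_j\ge1+r_{j-1}$. Hence $r_j\ge j$ and $\|P^j\|^2\ge j!$.
\end{proof}

\subsection{The defect}
Let $\cL$ be a finite dimensional space of forms of degree $k\ge1$, with
orthonormal basis $U_1,\ldots,U_d$. Identify its symmetric algebra
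$S(\cL)$ with $\C[X_1,\ldots,X_d]$, equipped with the Fischer inner
product in the variables $X_a$. For $F=\sum_ac_aU_a$ write
$\widehat F=\sum_ac_aX_a$. Let $\mu$ be the algebra homomorphism with
$\mu(X_a)=U_a$.

\begin{defn}
The \emph{defect} of a homogeneous element $\varphi\in S(\cL)$ is
$$
\delta(\varphi)=\|\mu(\varphi)\|^2-\|\varphi\|^2 .
$$
\end{defn}

We have $\langle\widehat F,\widehat F'\rangle=\langle F,F'\rangle$.
Hence, by Lemma~\ref{lem:MN}, the inner product on $S(\cL)$ does not
depend on the chosen basis, the defect vanishes in degrees $0$ and $1$,
and
\begin{equation}\label{defect}
\delta(\widehat F_1\cdots\widehat F_m)
=\|F_1\cdots F_m\|^2-\per\Gram(F_1,\ldots,F_m).
\end{equation}
So \eqref{M} says that the defect is nonnegative on products of linear
elements of $S(\cL)$.

\section{Adjoining a form in new variables}\label{sec:adjoin}

In this section we compare the defect on $\cL$ with the defect on a
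space of one more dimension.

\subsection{Sums of disjoint copies}
Fix a form $M$ of degree $k$ and norm one. Let
$M^{(1)},\ldots,M^{(N)}$ be copies of $M$ in pairwise disjoint sets of
variables, none of which occurs in $\cL$. The form
\begin{equation}\label{PN}
P_N=\frac1{\sqrt N}\big(M^{(1)}+\cdots+M^{(N)}\big)
\end{equation}
has norm one.

\begin{lem}\label{lem:copies}
For every $j$ we have
\begin{equation}\label{multinomial}
\beta_j(P_N)=\sum_{a_1+\cdots+a_N=j}
\frac{j!}{a_1!\cdots a_N!}\,N^{-j}\prod_{i=1}^N\beta_{a_i}(M).
\end{equation}
In particular, $\beta_j(P_N)\to1$ as $N\to\infty$.
\end{lem}

\begin{proof}
Expand $P_N^j$ by the multinomial theorem. The products
$\prod_i(M^{(i)})^{a_i}$ have distinct multidegrees, so they are
pairwise orthogonal. By \eqref{disjoint}, their squared norms are
$\prod_ia_i!\,\beta_{a_i}(M)$. This gives \eqref{multinomial}.

The right side of \eqref{multinomial} is the expectation of
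$\prod_i\beta_{a_i}(M)$ when $j$ balls are placed independently and
uniformly in $N$ boxes. This product is bounded independently of $N$,
and it equals $1$ unless two balls share a box. The latter event has
probability at most $\binom j2/N$.
\end{proof}

\begin{example}\label{ex:squares}
For $M=z^2/\sqrt2$ we have $\beta_2(M)=3$ and $\beta_3(M)=15$. Hence
$$
\beta_2(P_N)=1+\frac2N,\qquad
\beta_3(P_N)=1+2\cdot\frac{3(N-1)}{N^2}+\frac{14}{N^2}
=1+\frac6N+\frac8{N^2}.
$$
\end{example}

\subsection{The defect on the enlarged space}
Put $\cL_N=\cL\oplus\C P_N$. It has the orthonormal basis
$P_N,U_1,\ldots,U_d$. We write $X_0=\widehat P_N$, so that
$S(\cL_N)=S(\cL)[X_0]$.

\begin{lem}\label{lem:expand}
Let $\Phi=\sum_{j=0}^mX_0^j\varphi_j$, where $\varphi_j\in S(\cL)$ is
homogeneous of degree $m-j$. Then
\begin{equation}\label{expand}
\delta(\Phi)=\sum_{j=0}^mj!\,
\Big(\delta(\varphi_j)+\big(\beta_j(P_N)-1\big)\|\mu(\varphi_j)\|^2\Big).
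\end{equation}
\end{lem}

\begin{proof}
The forms $P_N^j\mu(\varphi_j)$ have distinct degrees in the variables
of $P_N$. By \eqref{disjoint},
$$
\|\mu(\Phi)\|^2=\sum_jj!\,\beta_j(P_N)\|\mu(\varphi_j)\|^2.
$$
In the same way $\|\Phi\|^2=\sum_jj!\,\|\varphi_j\|^2$. Subtracting
gives the formula.
\end{proof}

\begin{prop}\label{prop:three}
Let $D_1,D_2,D_3\in\cL$, and let $e_1,e_2,e_3\in S(\cL)$ be the
elementary symmetric polynomials in
$\widehat D_1,\widehat D_2,\widehat D_3$. For $t>0$ set
$F_i=tP_N+D_i$. Then
\begin{equation}\label{three}
\begin{split}
\delta(\widehat F_1\widehat F_2\widehat F_3)
={}&6t^6\big(\beta_3(P_N)-1\big)
+2t^4\big(\beta_2(P_N)-1\big)\|e_1\|^2\\
&+t^2\delta(e_2)+\delta(e_3).
\end{split}
\end{equation}
If $\delta(e_2)<0$, there are $t$ and $N$ for which $F_1,F_2,F_3$
violate \eqref{M}.
\end{prop}

\begin{proof}
We have
$$
\widehat F_1\widehat F_2\widehat F_3
=t^3X_0^3+t^2X_0^2e_1+tX_0e_2+e_3.
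$$
Since $\delta(1)=\delta(e_1)=0$ and $\beta_0=\beta_1=1$, formula
\eqref{three} is a case of Lemma~\ref{lem:expand}.

Suppose $\delta(e_2)<0$. Choose $t$ with $t^2\delta(e_2)+\delta(e_3)<0$.
For this $t$, the first two terms of \eqref{three} tend to zero as
$N\to\infty$, by Lemma~\ref{lem:copies}. The defect is therefore
negative for large $N$, and \eqref{defect} applies.
\end{proof}

\section{Classification of the degrees and numbers of factors}
\label{sec:class}

We now apply Proposition~\ref{prop:three} to forms that satisfy a
quadratic relation. For $k\ge2$, set
\begin{equation}\label{Di}
D_1=-x^{k-2}y(x+y),\qquad D_2=-x^{k-1}(x+y),\qquad D_3=x^{k-1}y,
\end{equation}
and let $\cL$ be their span.

\begin{lem}\label{lem:relation}
For the forms \eqref{Di} we have $\delta(e_2)<0$.
\end{lem}

\begin{proof}
The span $\cL$ has the basis $x^k,x^{k-1}y,x^{k-2}y^2$, so the
$\widehat D_i$ are linearly independent. Hence $e_2\ne0$ in $S(\cL)$.
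On the other hand,
$$
D_1D_2=x^{2k-3}y(x+y)^2,\qquad D_1+D_2=-x^{k-2}(x+y)^2 .
$$
Thus $\mu(e_2)=D_1D_2+D_3(D_1+D_2)=0$, and
$\delta(e_2)=-\|e_2\|^2<0$.
\end{proof}

Our main result is as follows.

\begin{thm}\label{thm:main}
Let $m,k\ge1$.
\begin{enumerate}
\item Inequality \eqref{M} holds for all forms $F_1,\ldots,F_m$ of
degree $k$ if and only if $m\le2$ or $k=1$.
\item For each $k\ge2$ there is $\theta_k\in(0,1)$ such that, for every
$m$, some nonzero forms $F_1,\ldots,F_m$ of degree $k$ with real
coefficients satisfy
$$
\|F_1\cdots F_m\|^2
=\theta_k^{\lfloor m/3\rfloor}\per\Gram(F_1,\ldots,F_m).
$$
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Take $M=z^k/\sqrt{k!}$ in \eqref{PN}. By
Lemma~\ref{lem:relation} and Proposition~\ref{prop:three}, there are
three nonzero real forms of degree $k$ for which the ratio $\theta_k$ of
the left side of \eqref{M} to the right side lies in $(0,1)$.

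Take $\lfloor m/3\rfloor$ copies of this triple in disjoint sets of
variables. Complete them to a list of $m$ forms by $k$th powers of
further variables. The Gram matrix is block diagonal, so its permanent
is the product of the permanents of the blocks. By \eqref{disjoint}, the
left side of \eqref{M} factors in the same way. Each triple contributes
$\theta_k$ to the ratio, and each additional power contributes $1$.
This proves (2), and with it the necessity in (1).

For $m=1$, and for $k=1$ by Lemma~\ref{lem:MN}, the two sides of
\eqref{M} are equal. For $m=2$, the polynomial $F_1^*(\partial)F_2$ is
the constant $\langle F_2,F_1\rangle$. Hence \eqref{bombieri} gives
$$
\|F_1F_2\|^2\ge\|F_1\|^2\|F_2\|^2+|\langle F_1,F_2\rangle|^2
=\per\Gram(F_1,F_2).\qedhere
$$
\end{proof}

\begin{example}\label{ex:explicit}
Let $N=250000$ and $P=\frac1{100}(z_1^2+\cdots+z_N^2)$, so that
$\|P\|^2=50$. Consider
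$$
F_1=P-xy-y^2,\qquad F_2=P-x^2-xy,\qquad F_3=P+xy .
$$
Their Gram matrix and its permanent are
$$
G=\begin{pmatrix}53&51&49\\51&53&49\\49&49&51\end{pmatrix},
\qquad \per G=775318 .
$$
Their product is
$$
F_1F_2F_3=P^3-(x^2+xy+y^2)P^2+x^2y^2(x+y)^2 .
$$
We have $\|x^2+xy+y^2\|^2=5$ and $\|x^2y^2(x+y)^2\|^2=240$. By
Example~\ref{ex:squares},
\begin{align*}
\|F_1F_2F_3\|^2
&=6\cdot50^3\Big(1+\frac6N+\frac8{N^2}\Big)
+5\cdot2\cdot50^2\Big(1+\frac2N\Big)+240\\
&=775258.200096<\per G .
\end{align*}
We have not tried to minimize $N$.
\end{example}

\begin{cor}\label{cor:D1}
Let $m\ge2$. Inequality \eqref{D} holds for all linear forms $\ell$ of
norm one and all quadrics $p_2,\ldots,p_m$ if and only if $m\le3$.
\end{cor}

\begin{proof}
The cases $m=2,3$ are \cite[Proposition 5.3(a)]{PP}. Let $m\ge4$. By
Theorem~\ref{thm:main} there are quadrics $p_2,\ldots,p_m$ with
$$
\|p_2\cdots p_m\|^2<\per\Gram(p_2,\ldots,p_m).
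$$
As in \cite[Proposition 5.3(b)]{PP}, let $\ell$ be a new variable. The
left side of \eqref{D} is then
$\|p_2\cdots p_m\|^2+\per\Gram(p_2,\ldots,p_m)$. Since $\|\ell^2\|^2=2$,
the right side is $2\per\Gram(p_2,\ldots,p_m)$. So \eqref{D} fails.
\end{proof}

\begin{rem}
Adding the square of a new variable to Example~\ref{ex:explicit} gives
four quadrics which violate \eqref{M}, one of them of rank one. Thus the
result of \cite[Corollary 4.6]{PP}, that one quadric of rank at most two
suffices when $m=3$, does not extend to $m=4$.
\end{rem}

Next consider bilinear forms in two disjoint sets of variables $x$ and
$y$. Suppose that $F_i=u_i(x)w_i(y)$ has rank one for each $i$, and let
$B$ and $C$ be the Gram matrices of the $u_i$ and of the $w_i$. By
\eqref{disjoint} and Lemma~\ref{lem:MN}, inequality \eqref{M} becomes
$\per B\,\per C\ge\per(B\circ C)$. This holds for all $m$ by \cite{Z}.

\begin{cor}\label{cor:bilinear}
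Inequality \eqref{M} holds for all bilinear forms $F_1,\ldots,F_m$ in
$x$ and $y$ if and only if $m\le2$.
\end{cor}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:main}. For necessity, let $\cL$
have the orthonormal basis $x_ay_b$ with $a,b\in\{1,2\}$, and let
$X_{ab}$ be the corresponding generators of $S(\cL)$. Put
$$
D_3=x_1y_1-x_2y_2,\qquad D_1=2x_1y_2-D_3,\qquad D_2=-2x_2y_1-D_3 .
$$
Then
$$
e_2=(\widehat D_1+\widehat D_3)(\widehat D_2+\widehat D_3)-\widehat D_3^2
=-4X_{12}X_{21}-(X_{11}-X_{22})^2,
$$
and $\mu(e_2)=-(x_1y_1+x_2y_2)^2$. Hence $\|e_2\|^2=24$ and
$\|\mu(e_2)\|^2=12$, so $\delta(e_2)=-12$.

Take the copies of $M$ in \eqref{PN} to be $x_ay_a$ for
$3\le a\le N+2$. Proposition~\ref{prop:three} gives three bilinear forms
which violate \eqref{M}. For $m>3$, add forms $x_ay_a$ in further
variables.
\end{proof}

\section{Stable spaces of forms}\label{sec:stable}

In this section we show that the preceding construction detects every
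element of negative defect, in any degree. Fix $M$ as in
Section~\ref{sec:adjoin}.

\begin{defn}
The space $\cL$ is \emph{expansive} if $\delta(\varphi)\ge0$ for every
homogeneous $\varphi\in S(\cL)$. It is \emph{stable} if \eqref{M} holds
for all $m$, all $N$ and all $F_1,\ldots,F_m\in\cL_N$.
\end{defn}

\begin{thm}\label{thm:stable}
A space $\cL$ is stable if and only if it is expansive. In particular,
stability does not depend on the choice of $M$.
\end{thm}

\begin{proof}
If $\cL$ is expansive, every summand in \eqref{expand} is nonnegative by
Lemma~\ref{lem:beta}. So $\cL_N$ is expansive, and \eqref{M} holds on
$\cL_N$ by \eqref{defect}.

Conversely, suppose that $\cL$ is stable, and let
$0\ne\varphi\in S(\cL)$ be homogeneous of degree $j\ge1$. The $j$th
powers of linear elements span the part of degree $j$, and every complex
number has a $j$th root. We may therefore write
$\varphi=\ell_1^j+\cdots+\ell_r^j$ with each $\ell_a$ linear. For $t>0$
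put
$$
\Phi_t=\prod_{a=1}^r\big((tX_0)^j+\ell_a^j\big)
=\sum_{s=0}^r(tX_0)^{j(r-s)}\psi_s ,
$$
where $\psi_s$ is the $s$th elementary symmetric polynomial in
$\ell_1^j,\ldots,\ell_r^j$. Thus $\psi_0=1$ and $\psi_1=\varphi$.

Each factor $(tX_0)^j+\ell_a^j$ splits into $j$ linear elements of
$S(\cL_N)$. By stability and \eqref{defect}, we have
$\delta(\Phi_t)\ge0$ for every $N$. Letting $N\to\infty$ in
\eqref{expand} and using Lemma~\ref{lem:copies}, we obtain
$$
\sum_{s=0}^r\big(j(r-s)\big)!\;t^{2j(r-s)}\,\delta(\psi_s)\ge0 .
$$
The term $s=0$ vanishes. Dividing by $t^{2j(r-1)}$ and letting
$t\to\infty$ gives $\delta(\varphi)\ge0$.
\end{proof}

\begin{cor}\label{cor:dependent}
If a basis of $\cL$ is algebraically dependent, then \eqref{M} fails for
some forms in $\cL_N$, for some $N$.
\end{cor}

\begin{proof}
The basis elements have the same degree, so $\ker\mu$ contains a nonzero
homogeneous element. Its defect is negative.
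\end{proof}

\begin{cor}\label{cor:monomial}
Let $\cL$ be spanned by distinct monomials
$z^{\alpha_1},\ldots,z^{\alpha_d}$ of degree $k$. Then $\cL$ is stable if
and only if $\alpha_1,\ldots,\alpha_d$ are linearly independent.
\end{cor}

\begin{proof}
If the exponent vectors are dependent, they satisfy a nontrivial
relation with integer coefficients. This gives a binomial relation among
the monomials, and Corollary~\ref{cor:dependent} applies.

Suppose they are independent, and put
$U_a=z^{\alpha_a}/\sqrt{\alpha_a!}$. The products
$U_1^{n_1}\cdots U_d^{n_d}$ are multiples of distinct monomials, so they
are pairwise orthogonal. By \eqref{bombieri} and Lemma~\ref{lem:beta},
$$
\|U_1^{n_1}\cdots U_d^{n_d}\|^2\ge\prod_a\|U_a^{n_a}\|^2
\ge\prod_an_a!=\|X_1^{n_1}\cdots X_d^{n_d}\|^2 .
$$
Hence $\cL$ is expansive, and so stable by Theorem~\ref{thm:stable}.
\end{proof}

\section{Pencils of forms}\label{sec:pencil}

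The three quadrics in Example~\ref{ex:explicit} are linearly
independent. This is necessary for a counterexample with three quadrics.

\begin{prop}\label{prop:pencil}
Inequality \eqref{M} holds for any three linearly dependent quadrics.
\end{prop}

\begin{proof}
Let $U=\frac12z^{\mathsf T}Qz$ and $V=\frac12z^{\mathsf T}Rz$, with $Q$
and $R$ symmetric. The standard Gaussian integral gives the identity of
power series
$$
\sum_{m\ge0}\frac{s^m}{m!^2}\langle U^m,V^m\rangle
=\det(I-sQ\overline R)^{-1/2}
=\exp\Big(\sum_{r\ge1}s^r\tau_r(U,V)\Big),
$$
where $\tau_r(U,V)=\frac1{2r}\tr\big((Q\overline R)^r\big)$. Thus
$\tau_1(U,V)=\langle U,V\rangle$. Comparing coefficients of $s^3$ and
using Lemma~\ref{lem:MN}, we get
$$
\langle U^3,V^3\rangle-\langle\widehat U^3,\widehat V^3\rangle
=36\,g(U,V),\qquad g:=\tau_1\tau_2+\tau_3 .
$$
Since $\overline Q=Q^*$, we have
$\tau_r(U,U)=\frac1{2r}\|Q\|_{2r}^{2r}$, where $\|\cdot\|_{2r}$ is the
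Schatten norm. H\"older's inequality for these norms gives
$$
|\tau_r(U,V)|^2\le\tau_r(U,U)\,\tau_r(V,V).
$$
Applying the arithmetic-geometric mean inequality to each of the two
summands of $g$, we obtain $2|g(U,V)|\le g(U,U)+g(V,V)$. Therefore
$$
\delta(\widehat U^3+\widehat V^3)
=36\big(g(U,U)+g(V,V)+2\operatorname{Re}g(U,V)\big)\ge0 .
$$

Now let $\cL$ be a space of quadrics of dimension at most two. A binary
cubic with distinct roots is a sum of two cubes. So the elements
$\widehat U^3+\widehat V^3$ with $U,V\in\cL$ are dense in the cubic part
of $S(\cL)$. By continuity, $\delta\ge0$ on that part, and
\eqref{defect} completes the proof.
\end{proof}

Every binary form is a product of linear forms. Hence a two dimensional
space is expansive exactly when \eqref{M} holds for all lists of its
elements. This is the case for spaces spanned by two monomials, by
Corollary~\ref{cor:monomial}. We do not know the answer in general.

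\begin{question}
Does \eqref{M} hold, for all $m$ and $k$, whenever
$\Gram(F_1,\ldots,F_m)$ has rank at most two?
\end{question}

\begin{thebibliography}{BBEM}

\bibitem[BBEM]{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and
H. L. Montgomery, {\em Products of polynomials in many variables},
J. Number Theory {\bf 36} (1990), 219--245.

\bibitem[C]{C} J. Chollet, {\em Is there a permanental analogue to
Oppenheim's inequality?}, Amer. Math. Monthly {\bf 89} (1982), 57--58.

\bibitem[La]{La} C. K. Law, {\em Quantum entanglement as an
interpretation of bosonic character in composite two-particle systems},
Phys. Rev. A {\bf 71} (2005), 034306.

\bibitem[Li]{Li} E. H. Lieb, {\em Proofs of some conjectures on
permanents}, J. Math. Mech. {\bf 16} (1966), 127--134.

\bibitem[MM]{MM} M. Marcus and H. Minc, {\em Permanents}, Amer. Math.
Monthly {\bf 72} (1965), 577--591.

\bibitem[MN]{MN} M. Marcus and M. Newman, {\em Inequalities for the
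permanent function}, Ann. of Math. (2) {\bf 75} (1962), 47--62.

\bibitem[PP]{PP} A. Prabha and Y. Pattekar, {\em A sharp cut inequality
and four-block bounds for Marcus's block-permanent conjecture with
$2\times2$ blocks}, preprint, arXiv:2612.27459, 2026.

\bibitem[R]{R} B. Reznick, {\em An inequality for products of
polynomials}, Proc. Amer. Math. Soc. {\bf 117} (1993), 1063--1073.

\bibitem[T]{T} D. Tubbenhauer, {\em Positivity in symmetric webs and
block permanents}, preprint, arXiv:2611.22058, 2026.

\bibitem[W]{W} I. M. Wanless, {\em Lieb's permanental dominance
conjecture}, in: The Physics and Mathematics of Elliott Lieb, vol.~II,
EMS Press, 2022, 501--516.

\bibitem[Z]{Z} T. Zhang, {\em A solution to Chollet's permanent
conjecture}, preprint, arXiv:2612.07595, 2026.

\end{thebibliography}
\end{document}
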